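\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{pro}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Noisy Geodesic Distances and their Recovery at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of the geodesic distances between $n$ random points of an unknown $d$-dimensional Riemannian manifold, from about $k$ noisy pairwise observations per point. The best error bound so far, due to \citet{hjm26}, is $k^{-2/(d+5)}$ up to logarithmic factors. We show that on every smooth compact manifold, for a smooth link between distances and observations, the optimal error is of order $\sqrt{\log(n)/k}$, whatever the dimension. It is attained in polynomial time using shortest paths in an annulus graph. If only the curvature is controlled, the same is true for surfaces and for sparse observations. In the remaining cases we improve both the upper and the lower bound, but a gap remains.
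\end{abstract}

\tableofcontents

\section{Introduction}

Many data sets record, for pairs of items, a noisy quantity that reflects how far apart the two items are. Examples include networks generated by a latent space model \citep{hoff}, dissimilarities in manifold learning \citep{isomap}, and travel times through a medium of unknown geometry \citep{filn}. A common model places the items at random points of an unknown Riemannian manifold. The first task is then to recover the geodesic distances between them.

In this paper we ask how accurately this can be done. There are $n$ points on a manifold of dimension $d$. Each takes part in about $k\le n$ observations, whose means are a monotone function of the distance, called the link. An oracle that knows the manifold and all the other points can locate a given point to within about $k^{-1/2}$, and its largest error over the $n$ points is of order $\sqrt{\log(n)/k}$. We call this the oracle rate. In contrast, the exponent in all existing guarantees for an unknown manifold decays like $1/d$.

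\subsection{Recovery of geodesic distances}

The problem was studied by \citet{filn} for distances with additive noise, and by \citet{hjm24} for random geometric graphs. For $k=n$, and ignoring logarithmic factors, \citet{hjm25} obtain a maximum error of $n^{-1/(d+2)}$, and \citet{fmr} obtain $n^{-1/(2d)}$ with an unknown link. The sample spacing $n^{-1/d}$ was regarded as a natural barrier until \citet{hjm26} obtained $k^{-2/(d+5)}$, which goes below it when $k=n$ and $d>5$. To our knowledge, this is the best bound available. It assumes a routine for finding clusters, which the earlier papers provide when $k\gg\sqrt n\log n$. (See \citealp{hjm26b} for general metric measure spaces.)

In Section~\ref{sec:upper} we show that, when the manifold and the link have regularity of order $\beta$ and $k$ exceeds a constant multiple of $\log n$, all distances can be recovered in polynomial time with an error of order
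\begin{equation}\label{eta}
\eta:=\Big(\frac{\log n}{k}\Big)^{1/2}+\Big(\frac{\log n}{nk}\Big)^{\beta/(2\beta+2d)}.
\end{equation}
The link may be unknown, in which case the distances are recovered up to a common factor. The bound is the oracle rate as soon as $k\le n^{\beta/d}\log n$. In particular, it is the oracle rate for every $k$ on any smooth compact manifold with a smooth link. A bound on the curvature and a $C^2$ link correspond to $\beta=2$. For $k=n$, the error is then $n^{-2/(d+2)}$ up to a logarithmic factor.

The method rests on the annulus graph of \citet{acl}, a neighborhood graph from which the short edges have been removed. They use it to control the curvature of shortest paths, and they show, following \citet{bernstein}, that a geodesic can be tracked by a path in it. It suits our problem for two reasons. First, the distance function is singular on the diagonal and at the cut locus, but it is smooth on an annulus in between, where we can estimate it by high-order local averaging. Second, all the edges have comparable length, so that additive errors on the edges do not build up along a path.

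Several other ingredients are borrowed. Averages over clusters are the main tool of the papers cited above. The statistic used in Step 2 of Proposition~\ref{prp:local}, the two-sided averaging for $\beta=1$, and the use of a difference of long distances to obtain a short one all appear in \citet{hjm25,hjm26}. We also use low-rank denoising \citep{chatterjee} and local polynomial weights \citep{stone}. What is new is the observation that cluster averages are as smooth as the distance itself, however irregular the clusters are. They can therefore serve as coordinates, in which we create graph nodes that are much denser than the sample.

\subsection{Limits to recovery}

For $k=n$ and manifolds of bounded curvature, \citet{hjm25} prove a lower bound of $n^{-6/(d+2)}$, up to logarithmic factors.

In Section~\ref{sec:lower} we show that the oracle rate cannot be improved on any manifold. This settles the optimal rate for smooth manifolds, for surfaces of bounded curvature, and for sparse observations. We also prove a lower bound of order $(nk)^{-2/(d+4)}$ over manifolds of bounded curvature.

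Two cases are not settled here. When $k=n$, $d\ge3$, and only the curvature is controlled, we place the optimal exponent between $2/(d+2)$ and $\min\{1/2,\,4/(d+4)\}$, where it was known to lie between $2/(d+5)$ and $6/(d+2)$. When the link is merely bi-Lipschitz ($\beta=1$), our bound is optimal for $k\le n^{1/d}\log n$, but that of \citet{hjm26} remains better for $k=n$ and $d>3$.

\section{Preliminaries}

This section describes the model and collects the geometric and probabilistic facts that we need.

\paragraph{Constants}
We fix integers $d\ge2$ and $\beta\ge1$, and a real $\Lambda\ge2$. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $(d,\beta,\Lambda)$ and may change from line to line. An event holds with high probability (w.h.p.) if it fails with probability $O(n^{-2})$.

\paragraph{Manifolds}
Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, without boundary. Let $\delta$ be its geodesic distance and $\mu$ a probability measure on $M$.

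\begin{pro}\label{pro:geom}
The sectional curvatures lie in $[-\Lambda,\Lambda]$, the injectivity radius is at least $1/\Lambda$, and the diameter is at most $\Lambda$. Moreover, $\mu(B(x,t))\ge t^d/\Lambda$ for all $x\in M$ and $t\le1/\Lambda$.
\end{pro}

By standard comparison geometry \citep{petersen}, there is then a constant $r_0\in(0,1/\Lambda]$ with the following features. Balls of radius at most $r_0$ are geodesically convex. On a ball of radius $t\le r_0$, the exponential map changes distances and volumes by a factor $1+O(t^2)$. The function $\delta$ is smooth on $\{0<\delta<r_0\}\subset M\times M$, with Hessian $O(1/\delta)$.

\begin{lem}\label{lem:witness}
There is a constant $r_*>0$ such that, whenever $\delta(x,x')\le r_*$, there is a ball of radius $r_*$ all of whose points $y$ satisfy $\delta(x,y)+\delta(x,x')/2\le\delta(x',y)\le r_0$.
\end{lem}

\begin{proof}
Extend the geodesic from $x'$ through $x$ by a length $r_0/2$, reaching a point $y_0$. At $(x,y_0)$, the derivative of $\delta$ as the first argument moves toward $x'$ equals 1. By the Hessian bound, if $r_*$ is small, it stays above $1/2$ when the first argument is anywhere on the segment $[x,x']$ and the second is in $B(y_0,r_*)$. We then integrate along the segment.
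\end{proof}

\begin{pro}\label{pro:smooth}
On $\{0<\delta<1/\Lambda\}\subset M\times M$, the covariant derivatives of $\delta$ satisfy $|\nabla^j\delta|\le\Lambda\delta^{1-j}$ for $1\le j\le\beta$.
\end{pro}

For $\beta\le2$, this follows from Property~\ref{pro:geom} after enlarging $\Lambda$. Any given $M$ satisfies it for any $\beta$, with a suitable $\Lambda$, because $\delta^2$ is smooth near the diagonal and has gradient $O(\delta)$.

\paragraph{Observations}
The points $X_1,\dots,X_n$ are drawn independently from $\mu$, and we write $\delta_{ij}=\delta(X_i,X_j)$. We only observe a symmetric array $Y$. Given $X$, its entries $(Y_{ij}:i<j)$ are independent, with
\begin{equation}\label{model}
\E[Y_{ij}\mid X]=s\,p(\delta_{ij}),\qquad \E[|Y_{ij}|^m\mid X]\le s\,m!\,\Lambda^m\quad\text{for all integers } m\ge2.
\end{equation}
Here $s\in(0,1]$ is a known sparsity parameter and $p$ is the link. We set $k=sn$ and $\eps=\sqrt{\log(n)/k}$.

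\begin{pro}\label{pro:link}
The link is nondecreasing and $\Lambda$-Lipschitz, with $|p(0)|\le\Lambda$, and $p(t')-p(t)\ge(t'-t)/\Lambda$ for $0\le t\le t'\le1/\Lambda$. If $\beta\ge2$, it is also $C^\beta$ on $[0,1/\Lambda]$, with derivatives bounded by $\Lambda$.
\end{pro}

A nonincreasing link is handled by changing the sign of $Y$.

\begin{ex}[Noisy distances]\label{ex:noise}
With probability $s$, $Y_{ij}$ is $\delta_{ij}$ plus a standard normal variable. Otherwise it is 0.
\end{ex}

\begin{ex}[Random geometric graph]\label{ex:graph}
$Y_{ij}$ is Bernoulli with parameter $s\,p(\delta_{ij})$.
\end{ex}

\paragraph{Concentration}
Let $(a_{ij})$ be coefficients that, given $X$, are independent of the entries they multiply. By Bernstein's inequality,
\begin{equation}\label{bernstein}
\Big|\sum_{i<j}a_{ij}\big(Y_{ij}/s-p(\delta_{ij})\big)\Big|\le C\Big(\|a\|_2\sqrt{\frac{\log n}{s}}+\|a\|_\infty\frac{\log n}{s}\Big).
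\end{equation}
This holds w.h.p.\ simultaneously for $n^{O(1)}$ such families of coefficients.

\begin{lem}\label{lem:count}
Fix a set of at least $n/6$ indices. W.h.p., every ball of radius $t$, with $C(\log(n)/n)^{1/d}\le t\le1/\Lambda$, contains at least $cnt^d$ of the corresponding points.
\end{lem}

\begin{proof}
For dyadic $t$, take a maximal $t/4$-separated set. By Property~\ref{pro:geom}, it has $O(t^{-d})$ elements. Every ball with radius in $[t,2t]$ contains a ball of radius $t/2$ centered at one of them. Chernoff's bound and a union bound complete the proof.
\end{proof}

\section{Geodesic distances and their recovery}\label{sec:upper}

In Section~\ref{sec:coarse} we determine which points are close to each other, at a fixed resolution. In Section~\ref{sec:nodes} we build a dense set of nodes and estimate the link values between them. In Section~\ref{sec:annulus} we turn these values into a weighted annulus graph. In Section~\ref{sec:approx} we deduce the error bound.

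Throughout, we assume \eqref{model} and Properties~\ref{pro:geom}--\ref{pro:link}. We also assume that $k\ge C\log n$, with $C$ as large as needed. We split the indices into five blocks $U,V,W,R_1,R_2$ of nearly equal size, and we let $R=R_1\cup R_2$. We work on the event that Lemma~\ref{lem:count} holds for each block.

\subsection{A coarse notion of proximity}\label{sec:coarse}

\begin{lem}\label{lem:coarse}
For every $\tau\in(0,r_0]$ there are $\tau'>0$ and $C_\tau$ such that the following holds when $k\ge C_\tau\log n$. From the entries of $Y$ that have an index in $V$, one can compute in polynomial time a symmetric relation $\approx$ on $W\cup R$ such that, w.h.p.,
\[
\delta_{ij}\le\tau'\ \Longrightarrow\ i\approx j\ \Longrightarrow\ \delta_{ij}<\tau.
\]
\end{lem}

\begin{proof}
For $x\in M$, let $K_x=(p(\delta(x,X_v)):v\in V)$. Equip $\bbR^V$ with the inner product normalized by $|V|$, and define
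\[
G(x,x')=\frac1{|U|}\sum_{u\in U}\big|\langle K_x-K_{x'},K_{X_u}\rangle\big|.
\]
Since $p$ is Lipschitz, $G(x,x')\le C\delta(x,x')$.

Suppose that $\delta(x,x')\ge\tau$. When $X_v\in B(x,\tau/4)$, we have $K_{x'}(v)-K_x(v)\ge\tau/(2\Lambda)$. Hence $\|K_x-K_{x'}\|^2\ge m:=c\tau^{d+2}$, by Lemma~\ref{lem:count}. It follows that $|\langle K_x-K_{x'},K_y\rangle|\ge m/2$ for $y=x$ or for $y=x'$. This quantity stays above $m/4$ when $y$ moves by at most $cm$. So $G(x,x')\ge4\theta$, where $\theta:=cm^{d+1}$. It thus suffices to estimate $G(X_i,X_j)$ to within $\theta$, and to declare that $i\approx j$ when the estimate is at most $2\theta$.

Let $K=(p(\delta_{uv}):u\in U,v\in V)$ and $N=Y_{UV}/s-K$. The matrix Bernstein inequality for subexponential summands \citep[Th 6.2]{tropp}, applied to the symmetric dilation, gives, w.h.p.,
\[
\|N\|_{\rm op}\le C\big(\sqrt{k\log n}+\log n\big)/s\le Cn\eps.
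\]
For $\alpha>0$, partition $M$ into $L=O(\alpha^{-d})$ cells of diameter at most $\alpha$. Replacing each $X_u$ with a representative of its cell yields a matrix $K_0$ of rank at most $L$ such that $\|K_0-K\|_F\le C\alpha n$. Let $\hat K$ be a best approximation of rank $L$ to $Y_{UV}/s$. By optimality,
\[
\|\hat K-K\|_F^2-\|K_0-K\|_F^2\le2\,{\rm tr}\big(N^\top(\hat K-K_0)\big)\le2\sqrt{2L}\,\|N\|_{\rm op}\big(\|\hat K-K\|_F+\|K_0-K\|_F\big).
\]
Therefore $\|\hat K-K\|_F\le Cn(\alpha+\sqrt L\eps)$. This remains true after truncating the entries of $\hat K$ at $\pm(\Lambda+\Lambda^2)$, which we do.

For $i\in W\cup R$ and $u\in U$, let $T_{iu}=(s|V|)^{-1}\sum_{v\in V}Y_{iv}\hat K_{uv}$. By \eqref{bernstein}, $T_{iu}=\langle K_{X_i},\hat K_{u\cdot}\rangle+O(\eps)$. By the Cauchy--Schwarz inequality, the average of $|T_{iu}-T_{ju}|$ over $u$ is then within $C(\alpha+\sqrt L\eps)$ of $G(X_i,X_j)$. We choose $\alpha$ small, and then $C_\tau$ large.
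\end{proof}

\subsection{A dense set of nodes and their link values}\label{sec:nodes}

With $\eta$ as in \eqref{eta}, define the bandwidth $h=\eta^{1/\beta}$. We have
\begin{equation}\label{h}
\eps\le\eta\le h,\qquad nh^d\ge n^{\beta/(\beta+d)},\qquad\frac{\log n}{nkh^{2d}}\le\eta^2.
\end{equation}
By our standing assumption on $k$, we may take $h$ to be smaller than any given constant.

\begin{prp}\label{prp:local}
Fix a constant $r_1>0$. One can compute in polynomial time a finite set $\cN$ of nodes, a node $z_i$ for each $i\in R$, and symmetric values $\hat P(z,z')$, such that the following holds w.h.p. There is a map $\xi:\cN\to M$ for which, writing $\delta(z,z')$ for $\delta(\xi(z),\xi(z'))$:
\begin{enumerate}
\item[(a)] every point of $M$ is within $C\eta$ of $\xi(\cN)$, and $X_i$ is within $C\eta$ of $\xi(z_i)$;
\item[(b)] $|\hat P(z,z')-p(\delta(z,z'))|\le Ch$ for all $z,z'$;
\item[(c)] $|\hat P(z,z')-p(\delta(z,z'))|\le C\eta$ whenever $r_1\le\delta(z,z')\le r_0/2$.
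\end{enumerate}
\end{prp}

The locations $\xi(z)$ are only used in the analysis.

\begin{proof}
{\em Step 1: Cluster averages.}
Apply Lemma~\ref{lem:coarse} with a small constant $\tau$, to be chosen below. For $w\in W$, let $A_w=\{a\in W:a\approx w\}$. This set has at least $cn$ elements, whose points lie in $B(X_w,\tau)$. For $x\in M$ and $i\in R$, define
\[
\Phi_w(x)=\frac1{|A_w|}\sum_{a\in A_w}p(\delta(x,X_a)),\qquad\hat\Phi_w(i)=\frac1{s|A_w|}\sum_{a\in A_w}Y_{ia}.
\]
Given $X$, the sets $A_w$ are independent of the entries indexed by $R\times W$. So \eqref{bernstein} gives
\begin{equation}\label{features}
|\hat\Phi_w(i)-\Phi_w(X_i)|\le C\eps,\qquad\forall w\in W,\ \forall i\in R.
\end{equation}

In the next steps we define the nodes. For each node $z$ and each $b\in\{1,2\}$, we also define weights $\omega^{z,b}$ on $R_b$. They are supported on indices with $\delta(X_i,\xi(z))\le Ch$, and they satisfy
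\begin{equation}\label{weights}
\sum_i\omega^{z,b}_i=1,\qquad\|\omega^{z,b}\|_1\le C,\qquad\|\omega^{z,b}\|_\infty\le C/(nh^d).
\end{equation}

\medskip\noindent{\em Step 2: Nodes and weights when $\beta=1$.}
Take $\tau=r_*/2$, $\cN=R$ and $\xi(i)=X_i$. As $h=\eta$ here, (a) follows from \eqref{h} and Lemma~\ref{lem:count}.

Let $H(i,j)=\max_w|\hat\Phi_w(i)-\hat\Phi_w(j)|$, so that $H(i,j)\le\Lambda\delta_{ij}+C\eps$. If $i\approx j$, then the ball of Lemma~\ref{lem:witness} contains an entire cluster, and so $H(i,j)\ge\delta_{ij}/(2\Lambda)-C\eps$. For a suitable constant $C_1$, the set $\{j\in R_b:j\approx i,\ H(i,j)\le C_1h\}$ therefore contains every $j\in R_b$ with $\delta_{ij}\le h$, and none with $\delta_{ij}>Ch$. We give equal weights to its elements.

\medskip\noindent{\em Step 3: Coordinates when $\beta\ge2$.}
For the analysis, we rescale the metric so that $p'(0)=1$, which only affects the constants. We use small constants $\gamma,r,\rho,\tau$, chosen in this order.

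For each $w\in W$, pick $i_w\in R$ with $i_w\approx w$, and set $E(i,w)=\hat\Phi_w(i)-\hat\Phi_w(i_w)$. When $\eps$ is small, $E(i,w)$ is within $5\Lambda\tau$ of $p(\delta_{iw})-p(0)$. It thus equals $\delta_{iw}+O(\delta_{iw}^2+\tau)$ whenever either $\delta_{iw}$ or $E(i,w)$ is at most $2r$.

Fix $o\in W$, and find $w_1,\dots,w_d\in W$ such that
\[
|E(i_o,w_l)-r|\le\gamma r,\qquad|E(i_{w_l},w_m)-\sqrt2\,r|\le\gamma r,\qquad\forall l\ne m.
\]
Sample points close to the image under $\exp_{X_o}$ of an orthogonal frame of length $r$ meet these requirements. Conversely, for any such choice, the unit vectors $e_l$ at $X_o$ that point toward $X_{w_l}$ satisfy $\langle e_l,e_m\rangle=O(\gamma)$ for $l\ne m$. Also, $\nabla\Phi_{w_l}(X_o)=-e_l+O(r+\tau/r)$. Hence the differential of $\Phi:=(\Phi_{w_1},\dots,\Phi_{w_d})$ at $X_o$ has singular values in $[3/4,5/4]$.

On $B(X_o,r/4)$, the Hessian of $\Phi$ is $O(1/r)$. If $\rho/r$ is small, then on $B(X_o,100\rho)$ the singular values stay in $[2/3,3/2]$. A Taylor expansion along geodesics then gives, on this ball,
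\begin{equation}\label{bilip}
\tfrac12\delta(x,x')\le\|\Phi(x)-\Phi(x')\|\le2\delta(x,x').
\end{equation}
So $\Phi$ is a diffeomorphism of the ball onto an open set. This set contains the Euclidean ball with center $\Phi(X_o)$ and radius $50\rho$, because no point of the boundary sphere is mapped into the latter.

Each $\Phi_{w_l}$ is an average of functions $p(\delta(\cdot,X_a))$ with $\delta\in[r/2,2r]$. By Properties~\ref{pro:smooth} and~\ref{pro:link}, its covariant derivatives are bounded up to order $\beta$. The coordinate vector fields are dual to the forms ${\rm d}\Phi_{w_l}$, so their covariant derivatives are bounded up to order $\beta-1$. Consequently, a function with bounded covariant derivatives up to order $\beta$ has bounded partial derivatives up to order $\beta$ in the chart $\Phi$. The same holds on $M\times M$ for a product of two such charts.

\medskip\noindent{\em Step 4: Nodes and weights when $\beta\ge2$.}
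Write $\hat\Phi=(\hat\Phi_{w_1},\dots,\hat\Phi_{w_d})$. The nodes attached to $o$ are the pairs $z=(o,y)$, where $y\in\eta\mathbb Z^d$ is within $4\rho$ of $\hat\Phi(i_o)$. We set $\xi(z)=\Phi^{-1}(y)$. Letting $o$ range over $W$, we obtain $n^{O(1)}$ nodes. For $i\in R$, pick $o\approx i$, and let $z_i$ be the node attached to $o$ that is nearest to $\hat\Phi(i)$. Every point of $M$ is within $\tau$ of some $X_o$, so (a) follows from \eqref{features} and \eqref{bilip}.

Fix $z=(o,y)$ and $b$. Consider the indices $i\in R_b$ with $E(i,o)\le50\rho$ and $\|\hat\Phi(i)-y\|\le h$. Their points lie in the domain of $\Phi$, within $Ch$ of $\xi(z)$. By linear programming, we find weights on these indices that satisfy \eqref{weights} and
\begin{equation}\label{reproduce}
\sum_i\omega^{z,b}_i\,q(\hat\Phi(i))=q(y)\quad\text{for every polynomial $q$ of degree less than $\beta$.}
\end{equation}

To see that such weights exist, fix points $y_1,\dots,y_J$ in the ball of radius $1/2$ of $\bbR^d$, such that evaluation at these points is a basis of the dual of this space of polynomials. Let $c_1$ be a small constant, and let $I_m$ be the set of indices above for which $\|(\hat\Phi(i)-y)/h-y_m\|\le c_1$. Since $\eps/h\le\sqrt\eps$ is small, $I_m$ contains every index of $R_b$ whose point is within $c_1h/4$ of $\Phi^{-1}(y+hy_m)$. Hence $|I_m|\ge cnh^d$. In the variable $(\hat\Phi(i)-y)/h$, averaging over $I_m$ is a linear functional within $O(c_1)$ of evaluation at $y_m$. So evaluation at 0 is a combination of these $J$ averages with bounded coefficients, which gives the weights.

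\medskip\noindent{\em Step 5: Estimation.}
Let $\hat P(z,z')$ be the symmetrization in $(z,z')$ of
\[
\frac1s\sum_{i\in R_1}\sum_{j\in R_2}\omega_i^{z,1}\omega_j^{z',2}\,Y_{ij}.
\]
The entries indexed by $R_1\times R_2$ have not been used so far. By \eqref{weights}, the array of coefficients has squared $\ell_2$ norm and $\ell_\infty$ norm at most $C/(nh^d)^2$. By \eqref{bernstein} and \eqref{h}, the sum is therefore within $C\eta$ of
\[
S=\sum_{i,j}\omega_i^{z,1}\omega_j^{z',2}\,p(\delta_{ij}).
\]
Since $p$ is Lipschitz, $S=p(\delta(z,z'))+O(h)$. This gives (b), and also (c) when $\beta=1$.

Now let $\beta\ge2$. Take nodes $z=(o,y)$ and $z'=(o',y')$ as in (c), with charts $\Phi$ and $\Phi'$. Let $F$ be the function $p\circ\delta$ read in the chart $\Phi\times\Phi'$. By Step 3, $F$ has bounded partial derivatives up to order $\beta$ on the product of the balls of radius $2h$ around $y$ and $y'$. By \eqref{features},
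\[
p(\delta_{ij})=F(\hat\Phi(i),\hat\Phi'(j))+O(\eps).
\]
We replace $F$ with its Taylor polynomial of degree $\beta-1$ at $(y,y')$, at a cost of $O(h^\beta)$, and we apply \eqref{reproduce} in each variable. This yields $S=F(y,y')+O(\eps+h^\beta)$, which is (c).
\end{proof}

\subsection{An annulus graph and its metric}\label{sec:annulus}

We now work on the event of Proposition~\ref{prp:local}, and the arguments are deterministic. Define constants
\[
u_1=100\Lambda^2u_0,\qquad u_2=3\Lambda^2u_1,\qquad r_1=u_0/(4\Lambda),
\]
where $u_0$ is such that $2\Lambda u_2=r_0/2$. Let $\hat p_0=\hat P(z,z)$ for an arbitrary node $z$, and set
\[
Q=p-\hat p_0,\qquad D=\hat P-\hat p_0.
\]
By (b), we may assume that $|Q(0)|\le u_0/8$, and that $|D-Q(\delta)|\le u_0/8$ for all pairs of nodes.

Call a pair of nodes {\em reliable} if $u_0/2\le D\le u_2$. By Property~\ref{pro:link}, such a pair has $r_1\le\delta\le r_0/2$, so that $D=Q(\delta)+O(\eta)$ by (c). Let $a=Q^{-1}(u_0)$ and $b=Q^{-1}(u_1)$. Property~\ref{pro:link} also gives
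\[
u_0/(2\Lambda)\le a\le2\Lambda u_0,\qquad b\ge49a,\qquad Q(2b)\le2\Lambda^2u_1.
\]
In particular, every pair with $a-O(\eta)\le\delta\le2b+O(\eta)$ is reliable.

We first invert the link, using only the fact that lengths add up along a geodesic.

\begin{lem}\label{lem:calibrate}
One can compute in polynomial time a $\Lambda$-Lipschitz function $\hat q$ on $[u_0/2,u_2]$ such that, for some $\lambda\in[\Lambda^{-2},\Lambda^2]$,
\[
\hat q(Q(t))=\lambda t+O(\eta),\qquad\forall t\in[a,b].
\]
If $p$ is known, one can take $\hat q=Q^{-1}$ and $\lambda=1$.
\end{lem}

\begin{proof}
For $u,v\in[u_0,u_1]$, consider the triples of nodes whose three pairs are reliable and such that $D(z,z')\le u$ and $D(z',z'')\le v$. Let $u\oplus v$ be the largest value of $D(z,z'')$ among them. We claim that
\[
Q^{-1}(u\oplus v)=Q^{-1}(u)+Q^{-1}(v)+O(\eta).
\]
The upper bound is the triangle inequality. For the lower bound, take three points on a minimizing geodesic, with gaps $Q^{-1}(u)-C_1\eta$ and $Q^{-1}(v)-C_1\eta$, and take nodes within $C\eta$ of them. This triple is admissible when $C_1$ is a large enough constant.

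Fix a grid of mesh comparable to $\eta$. By linear programming, find $\hat q$ that is piecewise linear on this grid, has slopes in $[1/\Lambda,\Lambda]$, and satisfies
\[
|\hat q(u\oplus v)-\hat q(u)-\hat q(v)|\le C_2\eta
\]
for all grid points $u,v\in[u_0,u_1]$. By the claim, the interpolant of $Q^{-1}$ is feasible when $C_2$ is large enough. For any solution, $f=\hat q\circ Q$ has slopes in $[\Lambda^{-2},\Lambda^2]$. By the claim again, $f(t+t')=f(t)+f(t')+O(\eta)$ for all $t,t'\in[a,b]$. We conclude with Lemma~\ref{lem:cauchy} below.
\end{proof}

The next lemma is a local form of the stability theorem of \citet{hyers}.

\begin{lem}\label{lem:cauchy}
Let $b\ge2a>0$, and let $f$ be a bounded function on $[a,2b]$. Suppose that $|f(t+t')-f(t)-f(t')|\le e$ for all $t,t'\in[a,b]$. Then $|f(t)-\lambda t|\le5e$ on $[a,b]$, where $\lambda=(f(b)-f(a))/(b-a)$.
\end{lem}

\begin{proof}
Let $\ell$ be the affine function that agrees with $f$ at $a$ and $b$, and let $\varphi=f-\ell$. The assumption gives $|\varphi(t)+\varphi(t')-2\varphi((t+t')/2)|\le2e$ on $[a,b]$. Every point of $[a,b]$ is the midpoint of an endpoint and another point of $[a,b]$. Hence $2\sup|\varphi|\le\sup|\varphi|+2e$, that is, $|\varphi|\le2e$ on $[a,b]$. Finally, $|\ell(0)|=|2\ell(a)-\ell(2a)|\le e+|\varphi(2a)|\le3e$.
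\end{proof}

We now define the annulus graph on $\cN$. Two nodes are neighbors if $u_0\le D(z,z')\le u_1$, and the edge then has weight $w(z,z')=\hat q(D(z,z'))$. By what precedes, the following holds.
\begin{itemize}
\item Every edge has $\delta\ge a/2$ and $w=\lambda\delta+O(\eta)$.
\item Every pair with $3a/2\le\delta\le40a$ is an edge.
\end{itemize}
Let $\Delta(z,z')$ be the shortest-path distance in this graph. Let $\Delta'(z,z')$ be the maximum of $w(z'',z')-w(z'',z)$ over the common neighbors $z''$ of $z$ and $z'$. Define
\[
\hat\delta(z,z')=\begin{cases}\Delta(z,z'),&\text{if }\Delta(z,z')\ge8\hat q(u_0);\\ \Delta'(z,z'),&\text{otherwise.}\end{cases}
\]

\begin{prp}\label{prp:annulus}
For all $z,z'\in\cN$, we have $|\hat\delta(z,z')-\lambda\delta(z,z')|\le C\eta$.
\end{prp}

\begin{proof}
Write $\delta$ for $\delta(z,z')$. No edge is short, so each weight is at least $(1-C\eta)\lambda$ times the distance between the ends of the edge. By the triangle inequality and the bound on the diameter,
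\begin{equation}\label{path-lb}
\Delta(z,z')\ge\lambda\delta-C\eta.
\end{equation}

\medskip\noindent{\em Long distances.}
Assume that $\delta\ge2a$. Cut a minimizing geodesic from $\xi(z)$ to $\xi(z')$ into $\lfloor\delta/(2a)\rfloor=O(1)$ equal pieces, whose length is in $[2a,4a)$. Replace each intermediate point with a node within $C\eta$ of it. The result is a path in the annulus graph, and therefore
\begin{equation}\label{path-ub}
\Delta(z,z')\le\lambda\delta+C\eta.
\end{equation}

\medskip\noindent{\em Short distances.}
Assume that $\delta\le10a$. The triangle inequality gives $\Delta'(z,z')\le\lambda\delta+C\eta$. Extend the geodesic from $\xi(z')$ through $\xi(z)$ by a length $2a$. It remains minimizing, since $12a<r_0$. A node within $C\eta$ of its end is a common neighbor of $z$ and $z'$, which shows that
\begin{equation}\label{short}
\Delta'(z,z')=\lambda\delta+O(\eta),\qquad\Delta(z,z')\le\lambda(\delta+4a)+C\eta.
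\end{equation}

\medskip
To conclude, recall that $\hat q(u_0)=\lambda a+O(\eta)$. If $\Delta(z,z')\ge8\hat q(u_0)$, then \eqref{short} rules out $\delta<2a$, and we use \eqref{path-lb} and \eqref{path-ub}. Otherwise \eqref{path-lb} gives $\delta\le9a$, and we use \eqref{short}.
\end{proof}

\subsection{Approximation}\label{sec:approx}

\begin{thm}\label{thm:upper}
Assume \eqref{model} and Properties~\ref{pro:geom}--\ref{pro:link}, and let $\eta$ be as in \eqref{eta}. There is a constant $C$ such that the following holds when $k\ge C\log n$. From $Y$ and $(d,\beta,\Lambda,s)$, one can compute in time polynomial in $n$ estimates $\hat\delta_{ij}$ such that, with probability at least $1-1/n$, for some $\lambda\in[\Lambda^{-2},\Lambda^2]$,
\[
\max_{i<j}|\hat\delta_{ij}-\lambda\delta_{ij}|\le C\eta.
\]
If $p$ is known, one can take $\lambda=1$.
\end{thm}

\begin{proof}
For $i,j\in R$, let $\hat\delta_{ij}=\hat\delta(z_i,z_j)$. The bound follows from Proposition~\ref{prp:annulus} and part (a) of Proposition~\ref{prp:local}. To cover all pairs, we repeat the construction for each of the ten ways of choosing which two blocks form $R$. We compute $\hat p_0$ and $\hat q$ in the first run and reuse them in the others, so that $\lambda$ is the same throughout.
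\end{proof}

\begin{rem}\label{rem:oracle}
The first term of $\eta$ dominates exactly when $k\le n^{\beta/d}\log n$. The error is therefore $O(\sqrt{\log(n)/k})$ in each of the following cases:
\begin{itemize}
\item $M$ is any smooth compact manifold and the link is $C^d$ near 0 (take $\beta=d$);
\item only Property~\ref{pro:geom} is assumed on $M$, the link is $C^2$ near 0, and either $d=2$ or $k\le n^{2/d}\log n$;
\item only Property~\ref{pro:geom} is assumed on $M$, the link is bi-Lipschitz near 0, and $k\le n^{1/d}\log n$.
\end{itemize}
\end{rem}

\begin{rem}
Proposition~\ref{prp:annulus} applies to all the nodes, which are $C\eta$-dense in $M$. The manifold itself is thus recovered with distortion $O(\eta)$. This can be far below the sample spacing $n^{-1/d}$.
\end{rem}

\section{Limits to the recovery of geodesic distances}\label{sec:lower}

In Section~\ref{sec:given} we show that the oracle rate cannot be improved, even when the manifold is known. In Section~\ref{sec:tubes} we show that a bound on the curvature is not always enough to attain it. In both we take the link to be known, we assume that $k\ge\log n$, and we require the following.

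\begin{pro}\label{pro:kl}
Given $X$, the law of $Y_{ij}$ depends only on $\delta_{ij}$. The Kullback--Leibler divergence between the laws at distances $t$ and $t'$ is at most $\Lambda s(t-t')^2$.
\end{pro}

This is true in Example~\ref{ex:noise}. It is true in Example~\ref{ex:graph} when $p$ is Lipschitz and bounded away from 0 and 1. We use the inequalities of Fano and Pinsker \citep[Ch 2]{tsybakov}.

\subsection{A given manifold}\label{sec:given}

\begin{thm}\label{thm:lower}
Assume Properties~\ref{pro:geom} and~\ref{pro:kl}, and suppose that $\mu$ has a density between $1/\Lambda$ and $\Lambda$ with respect to the normalized volume. For $n$ large enough and any estimator $\hat\delta$, with probability at least $1/2$,
\[
\max_{i<j}|\lambda\hat\delta_{ij}-\delta_{ij}|>c\sqrt{\log(n)/k},\qquad\forall\lambda>0.
\]
\end{thm}

Together with Theorem~\ref{thm:upper}, this identifies the optimal rate in all the cases of Remark~\ref{rem:oracle}.

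\begin{proof}
Let $t=c_0\eps$, where $c_0$ is a small constant. Partition $M$ into the Voronoi cells of a maximal $t$-separated set. Each cell contains a ball of radius $t/2$ and has diameter at most $2t$.

Draw $Z_1,\dots,Z_n$ independently from $\mu$, and draw an independent uniform index $I$. Let $X_j=Z_j$ for $j\ne I$, and draw $X_I$ from $\mu$ conditioned on the cell of $Z_I$. Then $X$ is a sample from $\mu$. Moreover, for a small constant $c_1$, we have $\delta(X_I,Z_I)\ge c_1t$ with probability at least $9/10$.

By Property~\ref{pro:kl}, the mutual information between $I$ and $Y$ given $Z$ is at most $\Lambda k(2t)^2=4\Lambda c_0^2\log n$. By Fano's inequality, no function of $(Y,Z)$ equals $I$ with probability more than $1/10$, provided that $c_0$ is small and $n$ is large.

Let $e=c_2t$, with $c_2$ small. Define $(\hat I,\lambda')$ as any pair such that $|\lambda'\hat\delta_{ij}-\delta(Z_i,Z_j)|\le e$ for all $i,j\ne\hat I$, if there is one. Suppose that $\max|\lambda\hat\delta_{ij}-\delta_{ij}|\le e$ for some $\lambda>0$. Then $(I,\lambda)$ is such a pair, so $\hat I$ is defined.

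Assume that $\hat I\ne I$, and that the conclusion of Lemma~\ref{lem:count} holds for $Z$. There are two points at distance at least $c$ whose indices differ from $I$ and $\hat I$, and this forces $\lambda'/\lambda=1+O(e)$. Hence
\[
|\delta(X_I,Z_j)-\delta(Z_I,Z_j)|\le Ce,\qquad\forall j\notin\{I,\hat I\}.
\]
We may choose such a $j$ with $Z_j$ in the ball of Lemma~\ref{lem:witness}. This gives $\delta(X_I,Z_I)\le2Ce<c_1t$. The estimator is therefore accurate to within $e$ with probability at most $1/10+1/10+o(1)$.
\end{proof}

\subsection{Manifolds with bounded curvature}\label{sec:tubes}

Leaving a tube of width $h$ around a geodesic adds a length of order $h^2$. This is also the amount by which the tube can be shortened while keeping the curvature bounded. We use this to change one distance by $h^2$ while barely affecting the others.

\begin{thm}\label{thm:tubes}
Let $d\ge3$, let $\Lambda$ be large enough in terms of $d$, and assume Property~\ref{pro:kl}. For $n$ large enough and any estimator $\hat\delta$, there is a pair $(M,\mu)$ satisfying Property~\ref{pro:geom} such that, with probability at least $1/10$,
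\[
\max_{i<j}|\hat\delta_{ij}-\delta_{ij}|\ge c\,(nk)^{-2/(d+4)}.
\]
\end{thm}

\begin{proof}
Here we let $1/h=\lceil(nk)^{1/(d+4)}\rceil$. We work on the torus $\bbR^d/\mathbb Z^d$, with coordinates $(x^1,x^\perp)$, and $\mu$ is the Lebesgue measure. Divide the torus of the variable $x^\perp$ into cubes $A$ of side $h$, with centers $x_A$.

Fix smooth functions $\chi$ and $\varphi$ with values in $[0,1]$. The function $\chi$ is nonzero and supported in $(0.1,0.2)$. The function $\varphi$ is supported in $(-1/2,1/2)^{d-1}$ and equals 1 on $[-1/4,1/4]^{d-1}$. For signs $\sigma=(\sigma_A)$ and a small constant $\theta$, define
\[
g_\sigma=(1+f_\sigma)^2({\rm d}x^1)^2+\|{\rm d}x^\perp\|^2,\qquad f_\sigma=\theta h^2\chi(x^1)\sum_A\sigma_A\,\varphi\Big(\frac{x^\perp-x_A}{h}\Big).
\]
Since $\|f_\sigma\|_{C^2}=O(\theta)$, the curvature is bounded. The injectivity radius is then bounded from below, by Cheeger's lemma \citep{petersen}. So Property~\ref{pro:geom} holds. We write $\delta_\sigma$ for the distance, and we draw $\sigma$ uniformly at random.

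Say that $(x,y)$ is {\em aligned} in $A$ if $x^1\in[0,0.05]$, $y^1\in[0.25,0.3]$, and both $x^\perp$ and $y^\perp$ lie in $x_A+[-h/8,h/8]^{d-1}$.

\medskip\noindent{\em Claim 1: If $(x,y)$ is aligned in $A$, then changing $\sigma_A$ changes $\delta_\sigma(x,y)$ by at least $c\theta h^2$.}
Let $\ell$ be the flat distance between $x$ and $y$. If $\sigma_A=-1$, the straight segment has length at most $\ell-c\theta h^2$.

If $\sigma_A=1$, consider any curve joining $x$ and $y$. We may assume that its flat length is less than $1/2$, and lift it to $\bbR^d$. If it stays in the column over $x_A+[-h/4,h/4]^{d-1}$, then $f_\sigma\ge0$ along it, and its length is at least $\ell$. Otherwise, it passes at distance at least $h/8$ from the segment. Its length is then at least $(1-\theta h^2)\sqrt{\ell^2+h^2/16}$, which exceeds $\ell$ when $\theta$ is small.

\medskip\noindent{\em Claim 2: Let $\cT=[0.1,0.2]\times A$, and let $T_\sigma(x,y)$ be the length spent in $\cT$ by a minimizing geodesic from $x$ to $y$. Then}
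\[
\iint T_\sigma(x,y)^2\,\mu({\rm d}x)\mu({\rm d}y)\le Ch^d,
\]
{\em and, for any $x$ at distance at least $0.04$ from $\cT$,}
\[
\int T_\sigma(x,y)^2\,\mu({\rm d}y)\le Ch^{d-1}.
\]
We write $y$ in polar coordinates around $x$, in which the volume density is bounded. The first integral is then at most $C\int(\int_0^\Lambda\mathbf 1_\cT(\gamma_v(t))\,{\rm d}t)^2\,{\rm d}v$, where $v$ ranges over the unit tangent bundle and $\gamma_v$ is the geodesic with initial velocity $v$. Split $[0,\Lambda]$ into $O(1)$ intervals of length at most $r_0$, and apply the Cauchy--Schwarz inequality. Since the geodesic flow preserves the Liouville measure, we obtain the bound
\[
C\int\mathbf 1_\cT(\gamma_v(0))\int_0^{r_0}\mathbf 1_\cT(\gamma_v(t))\,{\rm d}t\,{\rm d}v\le C\int_\cT\int_\cT\delta_\sigma(x,y)^{1-d}\,\mu({\rm d}y)\mu({\rm d}x)\le Ch^{d-1}\cdot h.
\]
The last step uses $d\ge3$.

For the second integral, note that $T_\sigma^2\le\Lambda T_\sigma$. By Bishop's comparison theorem, along a minimizing geodesic from $x$, the polar volume density at time $t'$ is at most $C$ times that at time $t$, whenever $0.04\le t\le t'$. Hence $\int T_\sigma(x,y)\,\mu({\rm d}y)\le C\mu(\cT)\le Ch^{d-1}$.

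\medskip\noindent{\em Conclusion.}
Suppose that $\sigma$ and $\sigma'$ differ only at $A$. Measuring a minimizing geodesic of each metric in the other one gives $|\delta_\sigma-\delta_{\sigma'}|\le C\theta h^2(T_\sigma+T_{\sigma'})$. Condition on $(X_1,X_2)$ being aligned in $A$. By Claim 2 and Property~\ref{pro:kl}, the divergence between the laws of $Y$ given $X$ under $\sigma$ and $\sigma'$ has expectation at most
\[
Cs\,\theta^2h^4\,(n^2h^d+nh^{d-1}+1)\le C\theta^2.
\]
For small $\theta$, Pinsker's inequality makes the expected total variation distance at most $1/5$. By Claim 1, the estimator then errs on $\delta_{12}$ by at least $c\theta h^2/2$ with conditional probability at least $2/5$. The same is true for every pair of indices.

Let $N$ be the number of aligned pairs in the sample, and let $N'\le N$ be the number of those on which such an error occurs. A given pair is aligned with probability $\pi$ of order $h^{d-1}$, so $\E N=n(n-1)\pi\ge ch^{-5}\to\infty$. Two distinct pairs that share one index are both aligned with probability $O(\pi^2)$. Therefore
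\[
\E N^2\le(\E N)^2+Cn^3\pi^2+\E N=(1+o(1))(\E N)^2.
\]
By the Cauchy--Schwarz inequality,
\[
\mathbb P(N'>0)\ge(\E N')^2/\E N^2\ge4/25-o(1).
\]
This probability is an average over $\sigma$, so it is at least $1/10$ for some $\sigma$.
\end{proof}

\begin{rem}
The bound of Theorem~\ref{thm:tubes} exceeds the oracle rate when $k\gg n^{4/d}(\log n)^{1+4/d}$. For $k=n$ and $d\ge5$, a bound on the curvature is thus not enough to attain the oracle rate, while Property~\ref{pro:smooth} with $\beta=d$ is enough.
\end{rem}

\end{document}
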